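\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\se}{s_*}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Existence and non-existence of mean-field equations\\ for collective dynamics on adaptive networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider collective dynamics in which the weight that one agent gives to another follows a differential equation driven by their two opinions. The large population limit of such a system depends on the whole past of the trajectories. We determine all the weight dynamics, analytic in the weight, for which this memory can be replaced by finitely many variables per agent, so that the limit solves a Vlasov or Vlasov--Fokker--Planck equation. For scalar weights there are exactly three families, up to a change of variable: rules driven by the sender only, additive rules, and Riccati equations driven by the receiver. Three variables suffice for them. For every other rule, including that of the adaptive Kuramoto model, no finite number does. For vector-valued weights we give a necessary and sufficient condition in terms of Lie brackets. Finally, for non-closing scalar rules involving both opinions, we show that the best approximation of the weights by $k$ variables per agent has an error of exact order $k^{-2}$, $k^{-3}$ or $k^{-4}$, and we construct Vlasov equations that attain it.
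\end{abstract}

\section{Introduction}

Models of collective behavior describe how opinions, phases or velocities evolve in a population of interacting agents. In many applications the interactions evolve as well: one stops listening to a person with whom one keeps disagreeing, and a synapse strengthens when the two neurons that it links are active together. Such systems are called \emph{adaptive networks}, and we refer to \cite{BGKKY} for a review.

A simple way of modeling adaptation is to give each agent $j$ a time-varying \emph{weight of influence} $m_j$, felt equally by all the others \cite{MPP}. In most adaptive networks, however, the weight belongs to a pair of agents, and the dynamics take the form
\begin{equation}\label{eq:intro}
\frac{d}{dt}x_i=\omega_i(t)+\frac1N\sum_{j=1}^N w_{ij}\,\phi(x_j-x_i),\qquad \frac{d}{dt}w_{ij}=\psi(x_i,x_j,w_{ij}),
\end{equation}
possibly with noise acting on the opinions $x_i$. We call $\psi$ the \emph{rule}, $i$ the \emph{receiver} and $j$ the \emph{sender}.

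There are two usual ways of letting $N$ tend to infinity. The \emph{graph limit} \cite{Med} replaces the indices by continuous labels, and keeps one unknown for each pair of labels. The \emph{mean-field limit} describes the population by the density of a single agent, which should solve a partial differential equation. For weights of influence, Ayi and Pouradier Duteil \cite{APD} derived the graph limit in great generality. They recovered the mean-field equation of \cite{PD} from it under an indistinguishability condition, and stressed how much this condition restricts the models. For static networks, indistinguishability is known to be unnecessary: it suffices to let the density depend on the label \cite{CM,JPS}.

For adaptive networks, the situation is different. The graph limit extends to weights carried by pairs \cite{Th1}, and the large population limit of \eqref{eq:intro} has been established in increasing generality in \cite{GKX,Th2,Zhou,CD,FZ,CNP}. In general it is a \emph{path-dependent} equation, in which the force on an agent depends on its entire history. The question of a description by a partial differential equation was raised in \cite{Bur,GKX}, and a coupled system of such equations is derived in certain cases in \cite[Section 5]{CD}. Ayi \cite{Ayi} obtained a Vlasov equation on pairs of agents, which for random initial data requires the rule to be independent of the receiver. Cabrera-Nyst and Poyato \cite{CNP} point to the memory as the obstacle to a Fokker--Planck description in general. Memory alone is not an obstacle, however: a weight of influence also depends on the whole past, and one additional variable removes this dependence. To our knowledge, it was not known for which rules such a reduction is possible, nor proved that it fails for the standard ones.

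In this paper, we answer this question for all rules that are analytic in the weight, with or without noise, and for every non-constant bounded Lipschitz interaction function. A mean-field equation with finitely many variables per agent exists for three explicit families of rules and for no other (Theorem \ref{th:main}). The negative part allows the equation to depend on the label, on time and on the data in an arbitrary way. For noisy bounded-confidence dynamics with a homophily rule, it applies to every initial configuration (Theorem \ref{th:noise}). We also determine how well the weights can be approximated by $k$ variables per agent (Theorem \ref{th:approx}), and we extend the classification to vector-valued weights (Theorem \ref{th:vector}).

Several of our tools are classical. The link between finite-dimensional realizations and Lie algebras comes from control theory \cite{Jak,Fli}, and has been used for nonlinear filters \cite{HM} and interest rate models \cite{BS}. The special role of the Riccati equation goes back to Lie \cite{Lie}; it underlies the reductions of the node dynamics of networks in \cite{WS,MD}. The use of the Borsuk--Ulam theorem against continuous encodings is taken from approximation theory \cite{HR,DHM}. The difficulty specific to our problem is that the weights are only seen through an average over a self-consistent population, in which their memory could cancel.

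The rest of the article proceeds as follows. Section \ref{sec:model} presents the model and the main results. In Section \ref{sec:limit}, we study the limit equation and derive a consequence of its closure. Sections \ref{sec:yes} and \ref{sec:no} prove the two directions of the classification. Section \ref{sec:approx} is devoted to approximate equations, and Section \ref{sec:ex} to concrete models.

\section{Presentation of the model and main results}\label{sec:model}

We fix $d\ge1$, $T>0$, a noise intensity $\sigma\ge0$ and an open interval $J\subset\R$ of possible weights. The set of labels is $I=[0,1]$. By \emph{data} we mean bounded measurable functions $x_0:I\to\R^d$ and $\omega:[0,T]\times I\to\R^d$, and a measurable function $w_0$ on $I^2$ with values in a compact subset of $J$. Given independent uniform labels $s_i$ and Brownian motions $B^i$, the microscopic system is
\begin{equation}\label{eq:micro}
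\begin{cases}
\displaystyle dx_i=\Big(\omega(t,s_i)+\frac1N\sum_{j=1}^Nw_{ij}\,\phi(x_j-x_i)\Big)dt+\sigma\,dB^i_t, & x_i(0)=x_0(s_i),\\[2mm]
\displaystyle \frac{d}{dt}w_{ij}=\psi(x_i,x_j,w_{ij}), & w_{ij}(0)=w_0(s_i,s_j).
\end{cases}
\end{equation}
The arguments of $\psi$ will be denoted by $(x,z,w)$. For two paths $a,b:[0,T]\to\R^d$ and $v\in J$, we write $w_t(a,b,v)$ for the solution of
\begin{equation}\label{eq:w}
\dot w_t=\psi(a_t,b_t,w_t),\qquad w_{t=0}=v.
\end{equation}
Paths are continuous unless otherwise stated. The following assumptions are in force throughout.

\begin{hyp}\label{hyp:phi}
The function $\phi:\R^d\to\R^d$ is bounded, Lipschitz and not constant.
\end{hyp}

\begin{hyp}\label{hyp:psi}
The rule $\psi\in C^\infty(\R^d\times\R^d\times J)$ has the following properties.
\begin{enumerate}[(i)]
\item The function $\psi$ and each of its derivatives are real-analytic in $w$, and bounded when $w$ stays in a compact subset of $J$.
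\item For each compact $J_0\subset J$, there is a compact interval $J_1\subset J$ containing $w_t(a,b,v)$ for all $t\le T$, all $v\in J_0$ and all measurable $a,b$.
\item There is no $w\in J$ such that $\psi(\cdot,\cdot,w)\equiv0$.
\end{enumerate}
\end{hyp}

Condition (ii) holds if $J=\R$ and $|\psi|\le C(1+|w|)$. Condition (iii) is a normalization: unless $\psi\equiv0$, the values that violate it are isolated and cut $J$ into invariant intervals, which can be treated separately.

The large population limit of \eqref{eq:micro} is the family of processes $(X^s)_{s\in I}$ solving
\begin{equation}\label{eq:limit}
\begin{cases}
\displaystyle X^s_t=x_0(s)+\int_0^t\big(\omega(r,s)+F^s_r(X^s)\big)dr+\sigma B_t,\\[2mm]
\displaystyle F^s_t(a)=\int_I\E\Big[w_t\big(a,X^{\se},w_0(s,\se)\big)\,\phi(X^{\se}_t-a_t)\Big]d\se .
\end{cases}
\end{equation}
For $\sigma=0$ this is the graph limit equation. Suppose for a moment that the weights can be written as
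\begin{equation}\label{eq:vertex}
w_t(a,b,v)=W\big(t,y_t(a),y_t(b),v\big),\qquad\text{where}\quad \dot y_t(a)=G(t,a_t,y_t(a))\in\R^k
\end{equation}
and $y$ has a fixed initial value. By It\^o's formula, the laws $f^s_t$ of $(X^s_t,y_t(X^s))$ then solve the mean-field equation
\begin{equation}\label{eq:MF}
\begin{cases}
\displaystyle\partial_tf^s+\nabla_x\cdot\big((\omega+V^s[f])f^s\big)+\nabla_y\cdot(Gf^s)=\frac{\sigma^2}2\Delta_xf^s,\\[2mm]
\displaystyle V^s[f](t,x,y)=\int_I\int W\big(t,y,y_*,w_0(s,\se)\big)\,\phi(x_*-x)\,f^{\se}_t(dx_*,dy_*)\,d\se .
\end{cases}
\end{equation}

A negative result should not assume this particular form. We therefore retain only one feature of mean-field equations: once the solution has been substituted into the coefficients, each label obeys a linear equation, whose coefficients are unaffected by a change in the drift of that single label. Consider fields $V(t,x,y)\in\R^d$ and $G(t,x,y)\in\R^k$, locally bounded and locally Lipschitz in $(x,y)$ uniformly in $t$, with $V$ continuous and $G$ measurable. We call them \emph{admissible} if the characteristic system
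\begin{equation}\label{eq:char}
x_t=x_0(s)+\int_0^tV(r,x_r,y_r)\,dr+\gamma_t,\qquad y_t=y_0+\int_0^tG(r,x_r,y_r)\,dr
\end{equation}
has a solution on $[0,T]$ for every $y_0$ and every path $\gamma$ with $\gamma_0=0$. For a continuous function $u:[0,T]\to\R^d$, let $X^{s,u}$ solve the first line of \eqref{eq:limit} with $u$ in place of $\omega(\cdot,s)$ and with the same $F^s$.

\begin{definition}\label{def:close}
For given data, the limit \emph{closes with $k$ variables} at the label $s$ if there are admissible fields $V,G$ and a probability measure $\pi$ on $\R^k$ such that, for all $u$ and $t$, the law of $X^{s,u}_t$ is the $x$-marginal of the solution of
\[
\partial_tf+\nabla_x\cdot\big((u+V)f\big)+\nabla_y\cdot(Gf)=\frac{\sigma^2}2\Delta_xf,\qquad f_0=\delta_{x_0(s)}\otimes\pi .
\]
Here $f_t$ is the law of the solution of \eqref{eq:char} with $\gamma_t=\int_0^tu+\sigma B_t$ and $y_0\sim\pi$ independent of $B$.
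\end{definition}

The fields $V,G$ may depend on $s$ and on the data in any way, and they are not asked to reproduce the weights. When $\sigma>0$, Lemma \ref{lem:path} gives an equivalent definition that involves only the process $X^s$, with no variation of the drift. We can now state our main result.

\begin{theorem}\label{th:main}
Let $\sigma\ge0$, and let $\phi$ and $\psi$ satisfy Hyp.~\ref{hyp:phi} and \ref{hyp:psi}. The following are equivalent.
\begin{enumerate}[(a)]
\item There is $k$ such that, for all data, the limit closes with $k$ variables at almost every label.
\item For all data, the limit closes with three variables at every label.
\item The rule is of one of the following types, where $\theta=D(w)$ for some smooth $D:J\to\R$ with nowhere vanishing derivative:
\begin{itemize}
\item[{\rm(S)}] \emph{sender rule:} $\psi$ does not depend on $x$;
\item[{\rm(A)}] \emph{additive rule:} $\dot\theta=\lambda\theta+\alpha(x)+\beta(z)$, with $\lambda\in\R$;
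\item[{\rm(R)}] \emph{Riccati rule:} $\dot\theta=\alpha_0(x)+\alpha_1(x)\cos\theta+\alpha_2(x)\sin\theta$.
\end{itemize}
\end{enumerate}
For types {\rm(A)} and {\rm(R)}, the limit solves an equation of the form \eqref{eq:MF}, with $k=2$ and $k=3$ respectively. For type {\rm(S)}, it solves equation \eqref{eq:sender} below.
\end{theorem}

Through $\theta=2\arctan w$, type (R) contains all the rules $c_0(x)+c_1(x)w+c_2(x)w^2$.

The obstruction can be computed directly from $\psi$. We view functions of $w$ as vector fields on $J$, with bracket $[U_1,U_2]=U_1U_2'-U_1'U_2$. For $x,z,e,e'\in\R^d$, we set
\[
\Psi=\psi(x,z,\cdot),\qquad P=e\cdot\nabla_x\Psi,\qquad Q=e'\cdot\nabla_z\Psi,
\]
\begin{equation}\label{eq:Z}
Z_0=e'\cdot\nabla_zP,\qquad Z_1=[Q,P],\qquad Z_2=[Q,[\Psi,P]].
\end{equation}

\begin{definition}
The \emph{order} $\nu$ of the rule is the smallest $m\in\{0,1,2\}$ such that $Z_m$ is not identically zero as a function of $(x,z,e,e',w)$. If there is none, $\nu=\infty$.
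\end{definition}

We will see that rules of finite order never satisfy (a). The proof uses the drifts $\omega$ to steer the population. In the presence of noise they are not needed, provided that $\phi$ satisfies the following condition. It holds for every integrable $\phi$, hence for all compactly supported ones, and for $\phi(x)=x/(1+x^2)$ in dimension one.

\begin{hyp}\label{hyp:four}
The support of the Fourier transform of $\phi$ has non-empty interior.
\end{hyp}

\begin{theorem}\label{th:noise}
Let $\sigma>0$ and assume Hyp.~\ref{hyp:phi}, \ref{hyp:psi} and \ref{hyp:four}.
\begin{enumerate}[(i)]
\item Theorem \ref{th:main} remains true if (a) is only required for data with $\omega=0$.
\item Suppose that $\nu<\infty$ and that $\psi$ depends on $(x,z)$ only through $z-x$. Let $w_0\equiv v$, with $v$ outside a discrete subset of $J$ that depends only on $\psi$. Then, whatever $x_0$, $\omega$ and $T$, the limit does not close at any label with any finite number of variables.
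\item If $\psi=\Psi_0(w)+K(z-x)$ with $K$ not constant, the conclusion of (ii) holds for all data.
\end{enumerate}
\end{theorem}

When no exact equation exists, one may look for an approximate one. Fix a compact interval $J_0\subset J$ with non-empty interior. Let $\cA$ be the set of $L$-Lipschitz paths with $|a_0|\le L$, endowed with the uniform norm. The best accuracy that $k$ variables per agent can achieve is
\[
\cE_k=\inf_{Y,W}\ \sup_{a,b\in\cA,\ v\in J_0}\big|w_T(a,b,v)-W(Y(a),Y(b),v)\big|,
\]
where $Y:\cA\to\R^k$ is continuous and $W$ is arbitrary.

\begin{theorem}\label{th:approx}
Let $\nu<\infty$ and let $L$ be large enough. There are $c,C>0$ such that
\[
c\,k^{-2-\nu}\le\cE_k\le C\,k^{-2-\nu}\qquad\text{for all }k\ge1 .
\]
Moreover, for each $k$ there are $G$ and $W$, independent of the data, with the following property. Let $\sigma=0$, let $w_0$ take its values in $J_0$, and suppose that $\|x_0\|_\infty\le L$ and $\|\omega\|_\infty+\|\phi\|_\infty\max_{w\in J_1}|w|\le L$. Then the $x$-components $\tilde X^s$ of the characteristics of \eqref{eq:MF} issued from $(x_0(s),0)$ satisfy $\sup_{s,t}|\tilde X^s_t-X^s_t|\le Ck^{-2-\nu}$.
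\end{theorem}

\begin{rem}
Definition \ref{def:close} concerns one-agent densities. It says nothing about systems with an unknown indexed by pairs of labels, such as the graph limit itself or the pair equation of \cite{Ayi}. We do not classify rules that also depend on the rest of the population. Lastly, the lower bound of Theorem \ref{th:approx} concerns the weights; we do not claim that the rate is optimal for the opinions alone.
\end{rem}

\section{The limit equation and its closures}\label{sec:limit}

\subsection{Well-posedness and convergence}

The following statement is a simple case of the results of \cite{FZ,CNP}, up to minor differences in the setting. We recall the argument, which is that of \cite{Szn}.

\begin{prop}\label{prop:limit}
Equation \eqref{eq:limit} has a unique solution. If $\bar x_i$ denotes the solution with label $s_i$ and Brownian motion $B^i$, then $\E\sup_{t\le T}|x_i(t)-\bar x_i(t)|\le CN^{-1/2}$.
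\end{prop}

\begin{proof}
By Hyp.~\ref{hyp:psi} and Gronwall's lemma, the kernel $w_t(a,b,v)\phi(b_t-a_t)$ is bounded, and Lipschitz in $(a,b)$ for the uniform norm on $[0,t]$. Picard iteration therefore converges, uniformly in $s$ and in the noise, and the solution is unique. Conditionally on $(s_i,\bar x_i)$, the values of the kernel at $(\bar x_i,\bar x_j,w_0(s_i,s_j))$, $j\ne i$, are independent and have mean $F^{s_i}_t(\bar x_i)$. Their average is thus within $CN^{-1/2}$ of this mean in $L^2$, and Gronwall's lemma concludes.
\end{proof}

Notice that $F^s_t(a)$ is continuous in $(t,a)$, and that $|F^s|\le\|\phi\|_\infty\max_{J_1}|w|$ whatever $\omega$.

\subsection{From densities to trajectories}

Although Definition \ref{def:close} only involves time marginals, it determines the force along every path.

\begin{lemma}\label{lem:path}
The following are equivalent.
\begin{enumerate}[(i)]
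\item The limit closes with $k$ variables at $s$.
\item There are admissible $V,G$ and $y_0\in\R^k$ such that, for every path $a$ issued from $x_0(s)$, the solution of $\dot y_t=G(t,a_t,y_t)$ issued from $y_0$ exists on $[0,T]$ and $F^s_t(a)=V(t,a_t,y_t)$ for all $t$.
\end{enumerate}
If $\sigma>0$, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item There are admissible $V,G$ and $y_0\in\R^k$ such that $X^s$ has the same law on path space as the $x$-component of \eqref{eq:char} with $\gamma_t=\int_0^t\omega(r,s)dr+\sigma B_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX(\gamma)$ solve $x_t=x_0(s)+\int_0^tF^s_r(x)dr+\gamma_t$, and let $\tilde\cX(\gamma,y_0)$ be the $x$-component of \eqref{eq:char}. Both maps are continuous. Every path issued from $x_0(s)$ is of the form $\cX(\gamma)$, so (ii) amounts to
\begin{equation}\label{eq:same}
\tilde\cX(\gamma,y_0)=\cX(\gamma)\quad\text{for all }\gamma .
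\end{equation}
This implies (i) and (iii).

Assume (i). If $\sigma=0$, the law of $X^{s,u}_t$ is a Dirac mass. Hence \eqref{eq:same} holds for $y_0$ in the support of $\pi$ and $\gamma$ of class $C^1$, and then for all $\gamma$ by density. If $\sigma>0$, set $X_t=\cX_t(\sigma B)$ and $\tilde X_t=\tilde\cX_t(\sigma B,y_0)$, with $y_0\sim\pi$. Adding the drift $u$ is a shift of $B$. By the Cameron--Martin formula, for all bounded continuous $\varphi$ and all $u$,
\[
\E\Big[\big(\varphi(\tilde X_t)-\varphi(X_t)\big)\exp\Big(\frac1\sigma\int_0^Tu\cdot dB\Big)\Big]=0 .
\]
These exponentials span a dense subspace of the square-integrable functions of $B$, so $\E[\varphi(\tilde X_t)\,|\,B]=\varphi(X_t)$. Since also $\E\varphi(\tilde X_t)^2=\E\varphi(X_t)^2$, we get $\E(\varphi(\tilde X_t)-\varphi(X_t))^2=0$. Thus $\tilde X_t=X_t$ almost surely. The Wiener measure has full support, and \eqref{eq:same} follows for every $y_0$ in the support of $\pi$.

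Assume (iii). In \eqref{eq:char}, $y$ and $B$ are adapted to the filtration of $x$. The drift of a semimartingale in its own filtration is determined by its law, so $V(t,x_t,y_t)=F^s_t(x)$ almost surely. Hence \eqref{eq:same} holds for almost every $\gamma$, and we conclude by continuity.
\end{proof}

\subsection{A bound on the dimension of the memory}

Let $0<\tau<T$, let $a$ be a path issued from $x_0(s)$, and let $h_1,\dots,h_n$ be paths with compact support in $(0,\tau)$. For $\epsilon\in\R^n$, we set
\[
a^\epsilon=a+\sum_{i=1}^n\epsilon_ih_i,\qquad m^\epsilon=\int_I\E\Big[w_\tau\big(a^\epsilon,X^{\se},w_0(s,\se)\big)\,\delta_{X^{\se}_\tau}\Big]d\se .
\]
The measure $m^\epsilon$ is the weighted distribution of opinions at time $\tau$, as seen by an agent with history $a^\epsilon$.

\begin{lemma}\label{lem:dim}
Suppose that the limit closes with $k<n$ variables at $s$. Let $\mathcal O(\epsilon)$ be a finite list of quantities $F^s_t(a^\epsilon)$ with $t\in[\tau,T]$. Then the differential of $\mathcal O$ at $0$ is not injective. Under Hyp.~\ref{hyp:four}, the same is true of any finite list of quantities $m^\epsilon(\Pi)$, with $\Pi\subset\R^d$ Borel.
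\end{lemma}

\begin{proof}
These quantities are $C^1$ in $\epsilon$, because $a^\epsilon_t=a_t$ for $t\ge\tau$. Take $V,G,y_0$ as in Lemma \ref{lem:path}(ii). The map $\epsilon\mapsto y_\tau\in\R^k$ is continuous. By the Borsuk--Ulam theorem, there are arbitrarily small $\epsilon\neq0$ for which $a^\epsilon$ and $a^{-\epsilon}$ produce the same $y_\tau$. These two paths then feel the same force along any common continuation after $\tau$. In particular $\mathcal O(\epsilon)=\mathcal O(-\epsilon)$, which proves the first claim.

Now continue both paths after $\tau$ by the segment that reaches a given point $x$ at time $\tau+\tau'$, and let $\tau'\to0$. The weights vary by $O(\tau')$, so the measure $m=m^\epsilon-m^{-\epsilon}$ satisfies $\int\phi(z-x)\,m(dz)=0$ for all $x$. Since $x_0$ and the drifts are bounded, $m$ has Gaussian tails, and $\hat m$ is analytic with bounded derivatives. The relation $\hat m(-\cdot)\hat\phi=0$ and Hyp.~\ref{hyp:four} show that $\hat m$ vanishes on an open set. Hence $m=0$.
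\end{proof}

\section{Weight dynamics admitting a mean-field equation}\label{sec:yes}

\subsection{Normal forms}

\begin{lemma}\label{lem:normal}
If $\nu=\infty$, then $\psi$ is of type {\rm(S)}, of type {\rm(A)}, or independent of $z$.
\end{lemma}

\begin{proof}
Since $Z_0\equiv0$, we can write
\begin{equation}\label{eq:split}
\psi(x,z,\cdot)=\Psi_0+A_x+\bar A_z,\qquad A_0=\bar A_0=0 .
\end{equation}
Suppose that neither $A$ nor $\bar A$ vanishes identically. Integrating $Z_1\equiv0$ gives $[\bar A_z,A_x]=0$. Two non-zero commuting analytic fields on an interval are proportional, because their Wronskian vanishes. Thus $A_x=\alpha(x)U$ and $\bar A_z=\beta(z)U$ for a single field $U\not\equiv0$, with $\alpha$ and $\beta$ not constant. Then $Z_2\equiv0$ reads $[U,[\Psi_0,U]]=0$, so $[\Psi_0,U]=-\lambda U$ for some $\lambda\in\R$. In other words,
\[
\Psi_0U'=(\Psi_0'-\lambda)U .
\]
If $U$ vanished at a point, comparing the orders of vanishing of the two sides would show that $\Psi_0$ vanishes there too, contrary to Hyp.~\ref{hyp:psi}(iii). We can therefore set $D'=1/U$. In the variable $\theta$ we have $U=1$ and $\Psi_0'=\lambda$, which gives type (A).
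\end{proof}

The next lemma is a global form of Lie's classification on the line \cite{Lie}.

\begin{lemma}\label{lem:lie}
If $\psi$ is independent of $z$ and the fields $\psi(x,\cdot)$ generate a finite-dimensional Lie algebra $\fg$, then $\psi$ is of type {\rm(R)}.
\end{lemma}

\begin{proof}
Let $n=\dim\fg$ and fix a point of $J$. The orders of vanishing at this point of the non-zero elements of $\fg$ form a set of $n$ integers, which contains $0$ by Hyp.~\ref{hyp:psi}(iii). The bracket of two fields of orders $i\ne j$ has order $i+j-1$. The set is therefore $\{0,\dots,n-1\}$, and its two largest elements give $2n-4\le n-1$. Hence $n\le3$.

If $n=1$, the generator has no zero, and we choose $\theta$ so that it becomes $\partial_\theta$. If $n=2$, then $[\fg,\fg]$ is spanned by a field of order $0$ at every point. In a coordinate $v$ in which this field is $\partial_v$, all elements of $\fg$ are affine, and we take $\theta=2\arctan v$.

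If $n=3$, the brackets of fields of orders $0,1,2$ have orders $0,1,2$. So $[\fg,\fg]=\fg$, and $\fg$ is isomorphic to $\mathfrak{sl}_2(\R)$ or $\mathfrak{so}_3$. In both cases there is $U\in\fg$ such that $\ad_U$ has eigenvalues $0,\pm i$. If $U$ vanished at a point, $\ad_U$ would preserve the flag defined by the order of vanishing and would have real eigenvalues. We can thus choose $\theta$ with $U=\partial_\theta$. Every element of $\fg$ is then annihilated by $\partial_\theta^3+\partial_\theta$.
\end{proof}

\subsection{The closed equations}

\begin{proof}[Proof of Theorem \ref{th:main}, (c)$\Rightarrow$(b)]
For type (S), write the rule as $\psi(z,w)$. The force $F^s_t(a)=V^s(t,a_t)$ has no memory, so the limit closes with no variable at all. The law $f^{s,v}_t$ of the pair formed by $X^s_t$ and the weight that $X^s$ produces from $v$ solves
\begin{equation}\label{eq:sender}
\begin{cases}
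\displaystyle\partial_tf^{s,v}+\nabla_x\cdot\big((\omega+V^s)f^{s,v}\big)+\partial_w\big(\psi(x,w)f^{s,v}\big)=\frac{\sigma^2}2\Delta_xf^{s,v},\\[2mm]
\displaystyle V^s(t,x)=\int_I\int w\,\phi(x_*-x)\,f_t^{\se,w_0(s,\se)}(dx_*,dw)\,d\se .
\end{cases}
\end{equation}
This is the mechanism behind \cite{APD,PD} and the first theorem of \cite{Ayi}.

For types (A) and (R), the coefficients $\alpha,\beta,\alpha_l$ are bounded and Lipschitz, as one sees by evaluating $\psi$ at finitely many weights. For type (A), let $y=(p,q)$ solve $\dot p=\lambda p+\alpha(a_t)$ and $\dot q=\lambda q+\beta(a_t)$, with $y_0=0$. Then
\[
D(w_t(a,b,v))=\ee^{\lambda t}D(v)+p_t(a)+q_t(b).
\]
For type (R), the flow of the equation for $\theta$ on $\R$ is the lift of a M\"obius transformation of the circle. Such a lift is determined by its values $y=(y_1,y_2,y_3)$ at $0$, $2\pi/3$ and $4\pi/3$. It is a smooth function $\Theta(y,\cdot)$ of these values on the open set $\{y_1<y_2<y_3<y_1+2\pi\}$. Each $y_l$ solves the equation for $\theta$, and
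\[
D(w_t(a,b,v))=\Theta(y_t(a),D(v)).
\]
The derivative of the flow is bounded below on $[0,T]$, so $y_t(a)$ stays in a compact subset of that open set, outside which we cut $\Theta$ off.

In both cases, projecting the right-hand side onto $D(J_1)$ and applying $D^{-1}$ gives \eqref{eq:vertex}, with $G$ Lipschitz and $W$ bounded and Lipschitz. Hence \eqref{eq:MF} holds, and Lemma \ref{lem:path}(ii) is satisfied with $V=V^s[f]$.
\end{proof}

\section{Weight dynamics not admitting a mean-field equation}\label{sec:no}

\subsection{Response of a weight to the history of the receiver}

Given paths $a,b$, let $g_t=w_t(a,b,\cdot)$ and $M_t=g_t'(v)$. The pull-back of a field $U$ by a map $g$ is $g^*U=(g')^{-1}\,U\circ g$. Linearizing \eqref{eq:w} gives
\begin{equation}\label{eq:var}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}w_t(a+\epsilon h,b,v)=M_t\int_0^tg_r^*\big(h(r)\cdot\nabla_x\psi(a_r,b_r,\cdot)\big)(v)\,dr,
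\end{equation}
and, for every fixed field $U$,
\begin{equation}\label{eq:pull}
\frac d{dr}g_r^*U=g_r^*[\psi(a_r,b_r,\cdot),U].
\end{equation}
For $t\le2\tau$, we have $M_t=1+O(\tau)$ and $g_t(v)=v+O(\tau)$, uniformly in $a$, $b$ and $v\in J_0$.

We fix $e$ and define the fields $R_m(x,z,\cdot)$ by $R_0=P$ and $R_{m+1}=[\Psi,R_m]$. If $R_m$ is independent of $z$, then $e'\cdot\nabla_zR_{m+1}=[Q,R_m]$. Comparing with \eqref{eq:Z}, we see that when $\nu<\infty$, the fields $R_m$ with $m<\nu$ are independent of $z$, and $e'\cdot\nabla_zR_\nu=Z_\nu$.

\begin{lemma}\label{lem:resp}
Suppose that $R_0,\dots,R_{m-1}$ are independent of $z$. Let $H\in C_c^\infty(0,1)$ and
\[
h(t)=(-1)^m\tau^{-1-m}H^{(m)}(t/\tau)\,e .
\]
Suppose that $a$ is equal to a constant $x$ on an interval containing the support of $h$. Then, uniformly in $b$, $v\in J_0$ and $t\in[\tau,2\tau]$,
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}w_t(a+\epsilon h,b,v)=\int_0^1H(r)\,R_m(x,b_{\tau r},v)\,dr+O(\tau).
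\]
\end{lemma}

\begin{proof}
Let $\kappa_j(r)=g_r^*R_j(x,b_r,\cdot)(v)$. For $j<m$, the field $R_j(x,b_r,\cdot)$ does not depend on $r$, so \eqref{eq:pull} gives $\kappa_j'=\kappa_{j+1}$ on the interval where $a=x$. No regularity of $b$ is needed here. After $m$ integrations by parts, the right-hand side of \eqref{eq:var} becomes $M_t\int_0^1H(r)\kappa_m(\tau r)dr$. Finally, $\kappa_m(\tau r)=R_m(x,b_{\tau r},v)+O(\tau)$.
\end{proof}

We now consider a rule that is independent of $z$, and write $\Psi_x=\psi(x,\cdot)$. Let $\cI$ be the span of the fields
\[
[\Psi_{x_1},[\dots,[\Psi_{x_m},e\cdot\nabla_x\Psi_{x'}]\dots]],\qquad m\ge0,\quad x_1,\dots,x_m,x',e\in\R^d .
\]
If $\cI$ has finite dimension, it contains the differences $\Psi_x-\Psi_0$, by integration. Then $\cI+\R\Psi_0$ contains every $\Psi_x$ and is stable under every $\ad_{\Psi_x}$, so the $\Psi_x$ generate a finite-dimensional Lie algebra.

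\begin{lemma}\label{lem:rec}
Let $n\le\dim\cI$, $0<\tau<T$, $x\in\R^d$, and let $J_0\subset J$ be compact with non-empty interior. There exist a path $a$ equal to $x$ at time $0$ and on $[\tau,T]$, paths $h_1,\dots,h_n$ with compact support in $(0,\tau)$, and $v_1,\dots,v_n\in J_0$, such that the matrix
\[
\mathcal N_{li}=\int_0^\tau g_r^*\big(h_i(r)\cdot\nabla_x\Psi_{a_r}\big)(v_l)\,dr
\]
is injective.
\end{lemma}

\begin{proof}
For $a$ issued from $x$ and $0<t<\tau$, let $\cU(a,t)$ be the span of the restrictions to $J_0$ of the fields $g_r^*(e\cdot\nabla_x\Psi_{a_r})$, with $0<r\le t$ and $e\in\R^d$. Suppose that all these spaces have dimension less than $n$, and choose $\cU=\cU(a,t)$ of maximal dimension. No continuation of $a|_{[0,t]}$ up to a time less than $\tau$ can enlarge it.

Consider continuations that end at $x'$ and converge, boundedly and almost everywhere, to the step function equal to $x_1,\dots,x_m$ during small successive times $t_1,\dots,t_m$. The flows and their derivatives converge, and $\cU$ is closed under pointwise limits. Therefore
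\[
g_t^*\,(\ee^{t_1\Psi_{x_1}})^*\cdots(\ee^{t_m\Psi_{x_m}})^*(e\cdot\nabla_x\Psi_{x'})\in\cU,
\]
where $\ee^{tU}$ is the flow of $U$. Differentiating once in each $t_j$ at $0$, we find that $g_t^*$ maps $\cI$ into $\cU$. This map is injective, since the elements of $\cI$ are analytic and $g_t(J_0)$ has non-empty interior. Hence $\dim\cI<n$, a contradiction.

Some $\cU(a,t)$ thus contains $n$ independent fields $g_{r_i}^*(e_i\cdot\nabla_x\Psi_{a_{r_i}})$. We choose $n$ points $v_l$ on which they remain independent, we take for $h_i$ a close approximation of $e_i\delta_{r_i}$, and we continue $a$ after $t$ so that it returns to $x$ at time $\tau$.
\end{proof}

\subsection{End of the classification}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:main}, (a)$\Rightarrow$(c)]
Let $n=k+1$ and cut $I$ into intervals $I_1,\dots,I_n$ of equal length. Let $c^1,\dots,c^n:[0,\infty)\to\R^d$ be smooth curves with bounded derivatives, issued from a common point $x$. For small $\tau$, we use data such that
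\[
x_0\equiv x,\qquad \omega(t,s)=\tau^{-1}\dot c^l(t/\tau)\quad\text{for }s\in I_l,
\]
and such that $w_0$ takes its values in a fixed compact set. Since $F^s$ is bounded independently of $\omega$,
\begin{equation}\label{eq:steer}
\sup_{r\le2}|X^s_{\tau r}-c^l(r)|\le C\tau+\sigma\sup_{t\le2\tau}|B_t|\xrightarrow[\tau\to0]{}0\qquad\text{for }s\in I_l .
\end{equation}
We choose the curves so that
\begin{equation}\label{eq:read}
\text{the functions }r\mapsto\phi(c^l(r)-x)\text{ are linearly independent on a finite set }\mathcal R\subset(1,2).
\end{equation}
To do so, take $p_0,p_1$ with $\phi(p_0)\ne\phi(p_1)$, bring all the curves to $x+p_0$, and let them visit $x+p_1$ one at a time.

\emph{Step 1: we have $\nu=\infty$.} Otherwise, there are $x,e,v$ such that $\rho=R_\nu(x,\cdot,v)$ is not constant. By the same construction on $(0,1)$, we can arrange for the functions $\rho\circ c^l$ to be linearly independent on $(0,1)$. There are then $H_i\in C_c^\infty(0,1)$ such that $\int_0^1H_i\,\rho(c^l)\,dr$ equals $1$ if $i=l$ and $0$ otherwise. Take $w_0\equiv v$, $a\equiv x$, and let $h_i$ be associated with $H_i$ as in Lemma \ref{lem:resp}, with $m=\nu$. That lemma, \eqref{eq:steer} and dominated convergence give, for every $s$ and every $r\in\mathcal R$,
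\[
\partial_{\epsilon_i}F^s_{\tau r}(a^\epsilon)\big|_{\epsilon=0}\xrightarrow[\tau\to0]{}\frac1n\sum_{l=1}^n\phi(c^l(r)-x)\int_0^1H_i\,\rho(c^l)=\frac1n\,\phi(c^i(r)-x).
\]
By \eqref{eq:read}, the differential of $\epsilon\mapsto(F^s_{\tau r}(a^\epsilon))_{r\in\mathcal R}$ at $0$ is injective for small $\tau$. Since $F^s$ does not depend on $s$ here, Lemma \ref{lem:dim} shows that the limit closes with $k$ variables at no label. This contradicts (a).

\emph{Step 2: if $\psi$ is independent of $z$, then $\dim\cI\le k$.} Otherwise, fix $J_0$ and take $a,h_i,v_l$ from Lemma \ref{lem:rec}. Let $w_0(s,\se)=v_l$ for $\se\in I_l$. By \eqref{eq:var},
\[
\partial_{\epsilon_i}F^s_{\tau r}(a^\epsilon)\big|_{\epsilon=0}=\sum_{l=1}^n\Big(\int_{I_l}\E\big[\phi(X^{\se}_{\tau r}-x)\,M_{\tau r}\big]d\se\Big)\,\mathcal N_{li}.
\]
The term in parentheses tends to $\frac1n\phi(c^l(r)-x)$, uniformly in the choices of $a$ and $v_l$. For small $\tau$, the differential is thus a product of two injective matrices, and we reach the same contradiction.

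By Step 1 and Lemma \ref{lem:normal}, the rule is of type (S), of type (A), or independent of $z$. In the last case it is of type (R), by Step 2 and Lemma \ref{lem:lie}. As (b)$\Rightarrow$(a) is obvious, Theorem \ref{th:main} is proved.
\end{proof}

\subsection{Dynamics with noise}

With noise, the curves $c^l$ need not be imposed. The agents that have traveled far in a short time have done so along straight lines, and the second part of Lemma \ref{lem:dim} allows us to observe them, however rare they are. We first check that straight lines are enough.

\begin{lemma}\label{lem:dil}
Let $\varphi:[0,\infty)\to\R$ be smooth, bounded and not constant. The functions $r\mapsto\varphi(\lambda r)$, $\lambda>0$, span an infinite-dimensional space of functions on $(0,1)$.
\end{lemma}

\begin{proof}
Otherwise, the translates of $\tilde\varphi(t)=\varphi(\ee^t)$ span a finite-dimensional space of functions on $(-\infty,0)$. This space is stable under differentiation, so all its elements solve one non-trivial linear differential equation with constant coefficients. Then $\tilde\varphi$ solves it on $\R$. Being bounded, $\tilde\varphi$ is a finite sum of imaginary exponentials. As it has a limit at $-\infty$, it is constant.
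\end{proof}

\begin{proof}[Proof of Theorem \ref{th:noise}]
\emph{Step 1: a criterion.} Suppose that $\nu<\infty$, and let $S$ be the support of the law of $x_0$. Assume that there are $x$, $e$, a unit vector $\mathbf n$ and $x_*\in S$ such that:
\begin{itemize}
\item the function $\rho=R_\nu(x,\cdot,w_0(s,\se))$ does not depend on $(s,\se)$;
\item $x_*$ is the only maximizer of $z\cdot\mathbf n$ on $S$;
\item $r\mapsto\rho(x_*+r\mathbf n)$ is not constant on $[0,\infty)$.
\end{itemize}
We show that the limit closes at no label, for any $k$. Let $n=k+1$. By Lemma \ref{lem:dil}, there are $\lambda_1,\dots,\lambda_n>0$ and $H_i\in C_c^\infty(0,1)$ such that $\big(\int_0^1H_i(r)\rho(x_*+r\lambda_j\mathbf n)dr\big)_{i,j}$ is the identity matrix. Let $\Pi_j=\{z:(z-x_*)\cdot\mathbf n\ge\lambda_j\}$, and let $X=X^{\se}$ with $\se$ uniform.

The path $(X_{\tau r})_{r\le1}$ is within a deterministic distance $O(\tau)$ of $x_0(\se)+\sigma B_{\tau r}$. By Schilder's theorem and exponential equivalence \cite[Theorems 5.2.3 and 4.2.13]{DZ}, it satisfies a large deviation principle with speed $1/\tau$. The good rate function is $\frac1{2\sigma^2}\int_0^1|\dot\gamma|^2$ if $\gamma_0\in S$, and $+\infty$ otherwise. On $\{\gamma_1\in\Pi_j\}$, its only minimizer is $r\mapsto x_*+r\lambda_j\mathbf n$, and its infimum is the same on the interior of this set. Hence, conditionally on $X_\tau\in\Pi_j$, the path converges in probability to this segment as $\tau\to0$.

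Fix a label $s$. Define $h_i$ from $H_i$ as in Lemma \ref{lem:resp}, and let $a$ go from $x_0(s)$ to $x$ before the supports of the $h_i$ and then stay at $x$. We get
\[
\frac{\partial_{\epsilon_i}m^\epsilon(\Pi_j)|_{\epsilon=0}}{\mathbb P(X_\tau\in\Pi_j)}=\E\Big[\int_0^1H_i(r)\rho(X_{\tau r})\,dr\ \Big|\ X_\tau\in\Pi_j\Big]+O(\tau).
\]
This matrix tends to the identity, and Lemma \ref{lem:dim} applies.

\emph{Step 2: proof of (ii) and (iii).} Here $R_\nu(x,z,v)=\rho_v(z-x)$. For a suitable $e$, analyticity shows that $\rho_v$ is not constant when $v$ is outside a discrete set. In case (iii), we have $\nu=0$ and $\rho_v=-e\cdot\nabla K$ for all $v$; this function is not constant for a suitable $e$, since $K$ is bounded and not constant. Choose $p$ with $\nabla\rho_v(p)\ne0$. The support function of $S$ is differentiable almost everywhere, so almost every $\mathbf n$ has a unique maximizer $x_*$. We choose such an $\mathbf n$ with $\mathbf n\cdot\nabla\rho_v(p)\ne0$, and apply Step 1 with $x=x_*-p$.

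\emph{Step 3: proof of (i).} We need to recover the two steps of Section \ref{sec:end} with $\omega=0$. If $\nu<\infty$, choose $x,e,v$ such that $\rho=R_\nu(x,\cdot,v)$ is not constant. Then $\rho$ is not constant on some ray issued from $x$, and the criterion applies to $x_0\equiv x$, $w_0\equiv v$.

Suppose now that $\psi$ is independent of $z$ and that $\dim\cI\ge n=k+1$. Take disjoint balls $\Pi_l$ with centers $x_l$, and let $x_0=x_l$ on $I_l$. Take $a,h_i,v_l$ from Lemma \ref{lem:rec} with $x=x_1$, and $w_0(s,\se)=v_l$ for $\se\in I_l$. For $s\in I_1$,
\[
\partial_{\epsilon_i}m^\epsilon(\Pi_j)\big|_{\epsilon=0}=\sum_{l=1}^n\Big(\int_{I_l}\E\big[\mathbf 1_{\Pi_j}(X^{\se}_\tau)M_\tau\big]d\se\Big)\,\mathcal N_{li}.
\]
The matrix in parentheses tends to $\frac1n\mathrm{Id}$. By Lemma \ref{lem:dim}, for small $\tau$ the limit closes with $k$ variables at no label of $I_1$.
\end{proof}

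\subsection{Vector-valued weights}

The argument also applies when each edge carries several weights, as in multilayer networks. Let $J=\R^p$, and let $\psi$, with values in $\R^p$, satisfy Hyp.~\ref{hyp:psi}(i) and $|\psi|\le C(1+|w|)$. The interaction is now $\phi(x_j-x_i)w_{ij}$, where $\phi$ is a bounded Lipschitz function with values in $d\times p$ matrices. We assume that $\phi(\cdot)v$ is not constant for any $v\ne0$.

\begin{theorem}\label{th:vector}
In this setting, statement (a) of Theorem \ref{th:main} holds if and only if:
\begin{enumerate}[(1)]
\item $\psi$ has the form \eqref{eq:split};
\item $[\ad_{\Psi_0}^mA_x,\bar A_z]=0$ for all $m\ge0$ and all $x,z$;
\item $\Psi_0$ and the fields $A_x$ generate a finite-dimensional Lie algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:path}, \ref{lem:resp}, \ref{lem:rec} and the first part of Lemma \ref{lem:dim} hold with the same proofs, $M_t$ being now a Jacobian matrix.

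We first draw a consequence of (1) and (2). For each $w$, the function $t\mapsto[(\ee^{t\Psi_0})^*A_x,\bar A_z](w)$ is analytic and has zero Taylor series at $0$. Hence $(\ee^{t\Psi_0})^*A_x$ and $(\ee^{r\Psi_0})^*\bar A_z$ commute for all $t,r,x,z$. The maps
\[
g^a_t=\ee^{-t\Psi_0}\circ w_t(a,0,\cdot),\qquad\bar g^b_t=\ee^{-t\Psi_0}\circ w_t(0,b,\cdot)
\]
are the flows of $(\ee^{t\Psi_0})^*A_{a_t}$ and $(\ee^{t\Psi_0})^*\bar A_{b_t}$. Each of them preserves all the fields of the other family, so
\begin{equation}\label{eq:factor}
w_t(a,b,\cdot)=\ee^{t\Psi_0}\circ\bar g^b_t\circ g^a_t=w_t(a,0,\cdot)\circ\bar g^b_t .
\end{equation}
In particular, the integrand in \eqref{eq:var} does not depend on $b$.

\emph{Sufficiency.} By a theorem of Palais \cite[Chapter IV]{Pal}, a finite-dimensional Lie algebra generated by complete vector fields comes from the action of a connected Lie group. By (3), $w_t(a,0,\cdot)$ is therefore the action of an element $y_t$ of such a group, which solves a differential equation driven by $a_t$ and stays in a compact set. By \eqref{eq:factor},
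\[
F^s_t(a)=\int_I\E\Big[\phi(X^{\se}_t-a_t)\ y_t\cdot\bar g_t^{X^{\se}}(w_0(s,\se))\Big]d\se .
\]
Embedding the group in some $\R^k$, and extending the coefficients with a cut-off, we obtain Lemma \ref{lem:path}(ii).

\emph{Necessity.} There are finitely many points $p_0,\dots,p_q$ such that the matrices $\phi(p_j)-\phi(p_0)$ have no common non-zero null vector. Letting the curves visit the points $x+p_j$ one at a time, we replace \eqref{eq:read} by the injectivity of $(v_l)_l\mapsto(\sum_l\phi(c^l(r)-x)v_l)_{r\in\mathcal R}$ on $(\R^p)^n$. If some $R_m$ depended on $z$, we could apply Step 1 of Section \ref{sec:end} to the first such $m$, choosing the $H_i$ from a non-constant component of $\rho$. So all the $R_m$ are independent of $z$. For $m=0$, this is (1).

We prove (2) by induction. Let $\mathfrak a_m$ be the Lie algebra generated by the fields $\ad_{\Psi_0}^jA_x$, $j<m$, and their first derivatives in $x$. Suppose that it commutes with every $\bar A_z$. Since $[\Psi_0,\mathfrak a_j]\subset\mathfrak a_{j+1}$, computing $R_m$ at $z=0$ gives $R_m-\ad_{\Psi_0}^mP\in\mathfrak a_m$. As $R_m$ and $R_{m+1}$ are independent of $z$, we have $[\bar A_z,R_m]=0$. Hence $[\bar A_z,\ad^m_{\Psi_0}P]=0$, and integrating in $x$ gives (2) at rank $m$.

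Finally, the integrand in \eqref{eq:var} is now independent of $b$. Step 2 of Section \ref{sec:end} thus applies, with Lemma \ref{lem:rec} used for the rule $\Psi_0+A_x$. It gives $\dim\cI\le k$, which implies (3).
\end{proof}

\section{Approximate mean-field equations}\label{sec:approx}

We return to scalar weights and assume that $\nu<\infty$.

\subsection{Expansion on a short interval}

We call \emph{moments} of a path $\xi$ on an interval the finitely many iterated integrals
\[
\int_{r_1<\dots<r_q}\xi_{r_1}^{\mu_1}\cdots\xi_{r_q}^{\mu_q}\,dr_1\cdots dr_q,\qquad\mu_i\in\mathbb N^d,\quad q+\sum_i|\mu_i|\le5 .
\]

\begin{lemma}\label{lem:cell}
On an interval of length at most $h$, let $\xi,\tilde\xi,\eta$ be bounded by $Lh$, and suppose that $\xi$ and $\tilde\xi$ have the same moments. Let $\Delta(w)$ be the difference between the final weights produced from $w\in J_1$ by the pairs $(x+\xi,z+\eta)$ and $(x+\tilde\xi,z+\eta)$.
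\begin{enumerate}[(i)]
\item We have $\Delta(w)=O(h^{3+\nu})$.
\item If $\xi=-\tilde\xi=\zeta''e$ and $\eta=\kappa e'$, where $\zeta,\kappa$ are smooth scalar functions with compact support inside the interval, then
\[
\Delta(w)=2(-1)^\nu Z_\nu(w)\int\zeta^{(2-\nu)}\kappa+O(h^{4+\nu}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Chen--Fliess expansion \cite{Fli}. A \emph{letter} is a pair of multi-indices $\ell=(\mu,\mu')$, and its degree is $1+|\mu|+|\mu'|$. We associate with it the function $u_\ell=\xi^\mu\eta^{\mu'}$ and the operator $D_\ell=\frac1{\mu!\mu'!}\partial_x^\mu\partial_z^{\mu'}\psi(x,z,w)\,\partial_w$. Expanding $\psi$ by Taylor's formula and iterating the integral form of \eqref{eq:w}, we find that the final weight is
\[
w+\sum(D_{\ell_1}\cdots D_{\ell_q}\mathrm{id})(w)\int_{r_1<\dots<r_q}u_{\ell_1}(r_1)\cdots u_{\ell_q}(r_q)+O(h^{4+\nu}).
\]
The sum runs over the words of total degree at most $3+\nu$, and a word of degree $j$ contributes $O(h^j)$. The words without $\xi$ cancel in $\Delta$, and so do the words without $\eta$, by equality of the moments. We examine the others, and compute their contribution for $\xi=\zeta''e$, $\eta=\kappa e'$.

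If $\nu=0$, only the single letters with $|\mu|=|\mu'|=1$ remain. They have degree $3$ and contribute $Z_0\int\zeta''\kappa$.

If $\nu\ge1$, the operators with $\mu\ne0$ and $\mu'\ne0$ vanish. For $\nu=1$, only two-letter words of degree $4$ remain. Since $\int\zeta''=0$, they contribute
\[
(PQ-QP)\,\mathrm{id}\int_{r<r'}\zeta''(r)\kappa(r')=-Z_1\int\zeta'\kappa .
\]

If $\nu=2$, the operators $D_{(\mu,0)}$ and $D_{(0,\mu')}$ commute for $\mu,\mu'\ne0$. The two orders of a two-letter word then add up to a multiple of $\int\xi^\mu\int\eta^{\mu'}$, which cancels in $\Delta$. There remain the three-letter words of degree $5$, namely the six orders of $\Psi,P,Q$. Write the interval as $[0,h']$. These words contribute $\iint\zeta''(r)\kappa(r')\mathcal K(r,r')\,\mathrm{id}$, where
\[
\mathcal K(r,r')=\begin{cases}
r\,\Psi PQ+(r'-r)\,P\Psi Q+(h'-r')\,PQ\Psi&\text{if }r<r',\\
r'\,\Psi QP+(r-r')\,Q\Psi P+(h'-r)\,QP\Psi&\text{if }r>r'.
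\end{cases}
\]
The second expression is affine in $r$, so its integral against $\zeta''(r)$ over the whole square vanishes. As $PQ=QP$, the first expression minus the second is $(r'-r)[Q,[\Psi,P]]$. The contribution is therefore $Z_2\int\zeta\kappa$.

In each case the remaining words have degree $3+\nu$ and are linear in $\xi$, which proves (i) and (ii).
\end{proof}

\subsection{Construction of the approximate equation}

\begin{proof}[Proof of Theorem \ref{th:approx}, upper bounds]
Let $k_0$ be the number of moments. For $k<k_0$, we take $W=v$. Otherwise, we cut $[0,T]$ into $n=\lfloor k/k_0\rfloor$ cells of length $h$. Let $y_t(a)$ be the list of the moments of $a$ on the part of each cell that lies before $t$. It starts from $0$ and solves a triangular system $\dot y=G(t,a_t,y)$, where $G$ is polynomial in $(x,y)$ and piecewise constant in $t$. We cut $G$ off outside the bounded region reached by the paths of $\cA$.

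Suppose that $a,\tilde a\in\cA$ and $y_t(a)=y_t(\tilde a)$. On each cell, truncated at $t$, the two paths have the same mean $x$. The paths $a-x$ and $\tilde a-x$ are bounded by $Lh$ there, and they have the same moments by the binomial formula. We replace $a$ by $\tilde a$ one cell at a time. Since the flows are uniformly Lipschitz, Lemma \ref{lem:cell}(i) gives $|w_t(a,b,v)-w_t(\tilde a,b,v)|\le Cnh^{3+\nu}$ for all $b\in\cA$. The conditions $Z_0\equiv0$ and $Z_1\equiv0$ are symmetric in the receiver and the sender, so the same estimate holds for $b$.

Equal lists thus give weights that differ by at most $\delta=Ck^{-2-\nu}$. By compactness of $[0,T]\times\cA^4\times J_0$, there is $\Lambda$ such that, on this set,
\[
|w_t(a,b,v)-w_t(\tilde a,\tilde b,v)|\le2\delta+\Lambda\big(|y_t(a)-y_t(\tilde a)|+|y_t(b)-y_t(\tilde b)|\big).
\]
Let $W(t,y,y_*,v)$ be the projection onto $J_1$ of
\[
\inf_{a,b\in\cA}\Big\{w_t(a,b,v)+\Lambda\big(|y-y_t(a)|+|y_*-y_t(b)|\big)\Big\}.
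\]
This function is Lipschitz, and \eqref{eq:vertex} holds on $\cA$ up to an error $2\delta$. Hence $\cE_k\le2\delta$.

With these $G$ and $W$, the characteristics of \eqref{eq:MF} are well defined. Since $W$ takes its values in $J_1$, the assumptions on the data give $\tilde X^s\in\cA$. So $\tilde X$ solves \eqref{eq:limit} with an error of at most $2\delta\|\phi\|_\infty$ in the velocity. We conclude by Gronwall's lemma applied to \eqref{eq:limit}, whose constants do not involve $\Lambda$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{th:approx}, lower bound]
By analyticity, there are $x,z$, unit vectors $e,e'$ and $v\in J_0$ with $(-1)^\nu Z_\nu(v)>0$. We assume $L\ge\max(|x|,|z|)$. We fix $T_0\in(0,T]$ so small that, up to time $T_0$, all weights issued from $v$ stay in an interval on which $(-1)^\nu Z_\nu\ge c_0>0$.

For $\chi\in C_c^\infty(0,1)$, the moments of $\chi''$ with odd total exponent are finitely many odd continuous functions of $\chi$. By the Borsuk--Ulam theorem, applied in a subspace of large finite dimension, they all vanish for some $\chi\ne0$. Opposite multiples of $\chi''$ then have the same moments. We rescale $\chi$ so that its derivatives of order at most $3$ are bounded by $L$.

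Cut $[0,T_0]$ into $n=2k$ cells $[t_l,t_l+h]$. For $\epsilon\in[-1,1]^n$, define on the $l$-th cell
\[
a^\epsilon_t=x+\epsilon_lh\,\chi''\Big(\frac{t-t_l}h\Big)e,\qquad b^\epsilon_t=z+\epsilon_lh\,\chi^{(2-\nu)}\Big(\frac{t-t_l}h\Big)e',
\]
and let $a^\epsilon=x$ and $b^\epsilon=z$ after $T_0$. These paths belong to $\cA$. We pass from $a^{-\epsilon}$ to $a^\epsilon$ one cell at a time and apply Lemma \ref{lem:cell}(ii). The derivatives of the subsequent flows lie between two positive constants, so
\begin{equation}\label{eq:gap}
w_T(a^\epsilon,b^\epsilon,v)-w_T(a^{-\epsilon},b^\epsilon,v)\ge c\,h^{3+\nu}\sum_{l=1}^n\epsilon_l^2-Cnh^{4+\nu}.
\end{equation}

Now let $Y:\cA\to\R^k$ be continuous. As in \cite{HR}, we associate with a point $p$ of the unit sphere of $\R^{k+1}$ the function on $[0,T_0]$ equal to $\operatorname{sign}p_i$ on consecutive intervals of lengths $T_0p_i^2$. Let $\epsilon_l(p)$ be its mean on the $l$-th cell. The map $p\mapsto\epsilon(p)$ is odd and continuous. The function changes sign at most $k$ times, so $\sum_l\epsilon_l(p)^2\ge k$. By the Borsuk--Ulam theorem, $Y(a^{\epsilon(p)})=Y(a^{-\epsilon(p)})$ for some $p$. No function $W$ can then distinguish the two weights in \eqref{eq:gap}. Hence $\cE_k\ge ck^{-2-\nu}$ for large $k$, and for all $k$ since $\cE_k$ is non-increasing.
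\end{proof}

\section{Examples}\label{sec:ex}

In what follows, $\alpha$ and $\beta$ are non-constant smooth functions, bounded with all their derivatives.

\subsection{Dynamics that close}

The rules $w(\alpha(x)+\beta(z))$ on $(0,\infty)$ and $w(1-w)(\alpha(x)+\beta(z))$ on $(0,1)$ are of type (A). In the first one, $w_{ij}$ is the product of its initial value, of a susceptibility of the receiver and of a weight of influence of the sender.

The rule $\alpha(x)-w^2$ on $(0,\infty)$, with $\alpha>0$, is of type (R). Its space $\cI$ is spanned by $1$, $w$ and $w^2$. By Step 2 of Section \ref{sec:end}, two variables are not enough, so the number three in Theorem \ref{th:main} is optimal.

\subsection{Dynamics that do not close}

Small changes in these rules destroy the closure. For $\alpha(x)-w^3$, the generated Lie algebra contains all the powers of $w$, so it is infinite-dimensional. The rule $\beta(z)-\alpha(x)w$ has order $1$, and the logistic rule $w(\alpha(x)+\beta(z)-w)$ has order $2$. Their best approximations have errors of order $k^{-3}$ and $k^{-4}$ respectively.

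The homophily rule $-\lambda w+K(z-x)$, with $K$ not constant, has order $0$. With noise and a compactly supported interaction function, Theorem \ref{th:noise}(iii) shows that the limit does not close for any data, on any time interval.

Lastly, consider the adaptive Kuramoto model \cite{BGKKY}, for which $d=1$ and
\[
\phi(z)=\sin(z-\vartheta_1),\qquad\psi(x,z,w)=-\lambda\big(w+\sin(x-z+\vartheta_2)\big),\qquad\lambda>0 .
\]
It has order $0$. In Step 1 of Section \ref{sec:end} we can take $c^l(r)=x+lr$, because sinusoids with distinct positive frequencies are linearly independent on every interval. The drifts are then the constant natural frequencies $l/\tau$. Thus, with or without noise, for every $k$ there is a distribution of $k+1$ natural frequencies for which the limit does not close with $k$ variables, even though all the agents start with the same phase and all the weights with the same value.

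\end{document}
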